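\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Rigidity without completeness]{Rigidity of entire self-shrinking solutions to K\"{a}hler-Ricci flow with superlogarithmic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an entire self-shrinking potential for the K\"{a}hler-Ricci flow on $\mathbb{C}^m$ is quadratic as soon as it grows faster than logarithmically. Nothing is assumed about the metric. For proper potentials, the growth condition can be replaced by a bound on the angular derivative.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to establish the two rigidity theorems below. We write $z^{\alpha}=x^{\alpha}+\sqrt{-1}x^{m+\alpha}$, and call $\psi$ \emph{$2$-homogeneous} if $\psi(\lambda x)=\lambda^2\psi(x)$ for all real $\lambda>0$.

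\begin{theorem}
\label{thm:main}
Let $u$ be a smooth pluri-subharmonic function on $\mathbb{C}^{m}$ satisfying
\begin{equation}
\label{eq:cma}
\ln\det(u_{\alpha\bar{\beta}})=\frac{1}{2}x\cdot Du-u.
\end{equation}
If $u(x)/\ln|x|\to+\infty$ as $|x|\to\infty$, then $u$ is quadratic. More generally, $u$ is quadratic if
\begin{equation}
\label{eq:growth}
\lim_{|x|\to\infty}\frac{u(x)-\psi(x)}{\ln|x|}=+\infty
\end{equation}
for some continuous, $2$-homogeneous, pluri-subharmonic function $\psi$.
\end{theorem}

The second theorem allows slower growth. Here \emph{proper} means that $u\to+\infty$ at infinity, and $Jx\cdot Du=\frac{d}{d\theta}\big|_{\theta=0}u(e^{\sqrt{-1}\theta}z)$ is the angular derivative.

\begin{theorem}
\label{thm:angular}
Let $u$ be a proper smooth pluri-subharmonic solution of~\eqref{eq:cma} on $\mathbb{C}^m$. If, for some constant $C$,
\begin{equation}
\label{eq:angular}
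|Jx\cdot Du|\leq C\left(1+|u|+|x\cdot Du|\right),
\end{equation}
then $u$ is quadratic.
\end{theorem}

Equation~\eqref{eq:cma} says that $v(x,t)=-tu(x/\sqrt{-t})$ solves
\begin{equation}
\label{eq:flow}
v_t=\ln\det(v_{\alpha\bar\beta})
\end{equation}
for $t<0$, so that the metric $g=(u_{\alpha\bar\beta})$ shrinks self-similarly under the K\"{a}hler-Ricci flow. The equation is unchanged when a $2$-homogeneous pluri-harmonic polynomial is added to $u$. After such a change, every quadratic solution meets the hypotheses of both theorems.

Rigidity for~\eqref{eq:cma} was proved by Chau, Chen and Yuan \cite{CCY} under an inverse quadratic lower bound on $g$, and by Drugan, Lu and Yuan \cite{DLY} for complete $g$. For the real equation, Ding and Xin \cite{DX} needed no extra hypothesis. Wang removed completeness for $m=1$ in \cite{W1}, and studied convex potentials in \cite{W2,W3}. According to the recent account of Pan and Wang \cite{PW}, for $m\geq2$ rigidity without completeness is known for convex proper solutions and for $S^1$-symmetric solutions.

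Our theorems contain these two cases. A convex proper function grows at least linearly, so Theorem~\ref{thm:main} removes convexity and lowers the required growth from linear to superlogarithmic. It applies, for instance, if $u\geq|x|^{\varepsilon}-C$, or if $x\cdot Du\to+\infty$. It also gives the strictly convex case stated in \cite{W2} (Remark 1). An $S^1$-symmetric solution is proper and has $Jx\cdot Du=0$, so it is covered by Theorem~\ref{thm:angular} (Remark 2). For the equation $\det(u_{\alpha\bar\beta})=1$, Liouville theorems under quadratic growth conditions appear in \cite{CL,HS}; we do not use them.

We do not decide whether \emph{every} entire solution is quadratic when $m\geq2$, nor whether properness alone suffices. Our hypotheses concern the potential instead of the metric, and our proofs do not recover the theorem of \cite{DLY}.

We follow the scheme of \cite{CCY}, which is to show that the phase $\ln\det(u_{\alpha\bar\beta})$ has a global maximum point. The obstacle is that neither $g^{-1}$ nor the growth of the phase is under control. For Theorem~\ref{thm:main} there are three steps.
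\begin{itemize}
\item Every entire solution has a quadratic upper bound. For spherical means, and for convex $u$, this is due to Wang \cite{W2}.
\item Comparison with a shrinking Fubini-Study potential turns superlogarithmic growth into a quadratic lower bound.
\item From the two bounds we build a barrier that grows faster than $|x|^2$, however degenerate $g$ may be. It is a pointwise version of the gain of integrability for martingales given by Doob's inequality and Gehring's lemma.
\end{itemize}
For Theorem~\ref{thm:angular} we penalize by $u$ itself, as is done in \cite{PW} for equations whose phase is bounded above. To deal with an unbounded phase, we replace $\frac12x\cdot Du$ by the real part of a holomorphic function of $z^\alpha u_\alpha$.

\section{Preliminary results}

Throughout, $u$ is an entire smooth pluri-subharmonic solution of~\eqref{eq:cma}. In particular $g=(u_{\alpha\bar\beta})$ is positive definite. The letter $C$ denotes constants which may depend on $u$ and $\psi$. Set
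\[
L=g^{\alpha\bar\beta}\frac{\partial^2}{\partial z^\alpha\partial\bar z^\beta}-\frac12x\cdot D,
\qquad
|\nabla\varphi|^2=g^{\alpha\bar\beta}\varphi_\alpha\varphi_{\bar\beta}
\quad\text{for real }\varphi .
\]

\subsection{Equations for phase $\Phi$ and for $z^\alpha u_\alpha$}

Let
\[
F=z^\alpha u_\alpha=f+\sqrt{-1}\,h,\qquad f=\tfrac12x\cdot Du,\qquad h=-\tfrac12Jx\cdot Du,
\]
so that the phase is $\Phi=\ln\det(u_{\alpha\bar\beta})=f-u$. The operators $z^\gamma\partial_\gamma$ and $x\cdot D$ commute, hence
\[
g^{\alpha\bar\beta}F_{\alpha\bar\beta}=m+z^\gamma\Phi_\gamma=m+\tfrac12x\cdot DF-F.
\]
Therefore
\begin{equation}
\label{eq:L}
LF=m-F,\qquad Lu=m-f=m-u-\Phi,\qquad L\Phi=0.
\end{equation}

\begin{lemma}[\cite{CCY}]
\label{lemma:max}
If $\Phi$ attains its supremum, then $u$ is quadratic.
\end{lemma}

\begin{proof}
Since $L\Phi=0$, the strong maximum principle shows that $\Phi$ equals a constant $\Phi_0$. Then $x\cdot D(u+\Phi_0)=2(u+\Phi_0)$. A $2$-homogeneous function that is smooth at the origin is a quadratic form.
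\end{proof}

\subsection{Upper bound for potential $u$}

The next lemma needs no hypothesis at infinity.

\begin{lemma}
\label{lemma:upper}
We have $u\leq C(1+|x|^2)$ on $\mathbb{C}^m$.
\end{lemma}

\begin{proof}
Let $\phi(\sigma)$ be the mean of $u$ over the sphere $|x|^2=e^\sigma$, and let $\tau=\phi'$. The function $\phi(\ln|x|^2)$ is the average of the unitary rotations of $u$, each of which solves~\eqref{eq:cma}. Its complex Hessian is positive definite, with eigenvalues $e^{-\sigma}\tau$ (of multiplicity $m-1$) and $e^{-\sigma}\tau'$. Thus $\tau$ is positive and increasing, and the concavity of $\ln\det$ gives
\begin{equation}
\label{ineq:ode}
\tau^{m-1}\tau'e^{-\tau}\geq e^{m\sigma-\phi}.
\end{equation}

We claim that $\tau\leq Ce^\sigma$ for $\sigma\geq0$. This is clear if $\tau\leq m$ everywhere. Otherwise $\tau\geq\tau(\sigma_0)>m$ on some half line $[\sigma_0,\infty)$, and so $e^{m\sigma-\phi}\to0$ as $\sigma\to\infty$. On this half line the function $E=\tau^me^{-\tau}-e^{m\sigma-\phi}$ satisfies, by~\eqref{ineq:ode},
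\[
E'=(m-\tau)\left(\tau^{m-1}\tau'e^{-\tau}-e^{m\sigma-\phi}\right)\leq0.
\]
As $\liminf_{\sigma\to\infty}E\geq0$, we get $E\geq0$ there. Taking logarithms,
\[
\tau-\phi\leq m\ln(\tau e^{-\sigma})\leq m\tau e^{-\sigma}.
\]
For large $\sigma$ this says that $\phi/(e^\sigma-m)$ is nonincreasing, and it also gives $\tau\leq2\phi$. The claim follows.

Write $\Delta u=\sum_\alpha u_{\alpha\bar\alpha}>0$. By the divergence theorem and the claim,
\begin{equation}
\label{ineq:mass}
\int_{B_r}\Delta u\,dx\leq Cr^{2m}\qquad\text{for }r\geq1,
\end{equation}
where $B_r$ is the Euclidean ball about $0$. Since $\Phi\leq\Delta u$, for each unit vector $\xi$ we have
\[
\frac{d}{dr}\frac{u(r\xi)}{r^2}=\frac{2\Phi(r\xi)}{r^3}\leq\frac{2\Delta u(r\xi)}{r^3}.
\]
Hence $u(r\xi)\leq r^2G(\xi)$ for $r\geq1$, where
\[
G(\xi)=|u(\xi)|+2\int_1^\infty\Delta u(s\xi)\,s^{-3}\,ds.
\]
Summing~\eqref{ineq:mass} over dyadic shells shows that $\int_{|x|>1}\Delta u\,|x|^{-2m-2}dx<\infty$, so $G$ is integrable on the unit sphere. It follows that $\int_{B_r}u^+dx\leq Cr^{2m+2}$ for $r\geq1$. The sub-mean value inequality on the ball with center $x$ and radius $|x|$ completes the proof.
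\end{proof}

\subsection{Lower bound for potential $u$}

\begin{lemma}
\label{lemma:lower}
Let $\psi$ be as in Theorem~\ref{thm:main}, and assume~\eqref{eq:growth}. Then there is $\rho\geq1$ such that $u-\psi\geq|x|^2/\rho^2$ for $|x|\geq\rho$.
\end{lemma}

\begin{proof}
On the region $\Omega=\{(x,t):-1\leq t<0,\ |x|\geq\sqrt{-t}\}$ we compare
\[
v(x,t)-\psi(x)=-t\,(u-\psi)\left(x/\sqrt{-t}\right)
\]
with the Fubini-Study potential
\[
\underline{v}(x,t)=a(t)\ln(1+|x|^2)-C_0,\qquad a(t)=1-(m+1)t\in(1,m+2].
\]
This is a subsolution of~\eqref{eq:flow}, because
\[
\ln\det(\underline{v}_{\alpha\bar\beta})=m\ln a-(m+1)\ln(1+|x|^2)\geq\underline{v}_t.
\]
On $\{|x|=\sqrt{-t}\}\cap\Omega$ both $v-\psi$ and $|x|$ are bounded. Using this and~\eqref{eq:growth}, we choose $C_0$ so that $v-\psi\geq\underline{v}$ at all points of $\Omega$ with $t=-1$ or $|x|=\sqrt{-t}$.

Fix $t_1\in(-1,0)$ and $\eta>0$. By~\eqref{eq:growth}, the function
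\[
v-\psi-\underline{v}+\eta(t+1)
\]
tends to $+\infty$ as $|x|\to\infty$, uniformly for $t\in[-1,t_1]$. Suppose it is negative somewhere in $\Omega\cap\{t\leq t_1\}$. Then it has a minimum over this set at a point $(x_0,t_0)$ with $t_0>-1$ and $|x_0|>\sqrt{-t_0}$. At this point $v_t-\underline{v}_t\leq-\eta$. On the other hand, up to a constant, the smooth function $(v-\underline{v})(\cdot,t_0)$ touches the pluri-subharmonic function $\psi$ from above at $x_0$. Hence $(v_{\alpha\bar\beta})\geq(\underline{v}_{\alpha\bar\beta})$ there, and
\[
v_t=\ln\det(v_{\alpha\bar\beta})\geq\ln\det(\underline{v}_{\alpha\bar\beta})\geq\underline{v}_t,
\]
a contradiction. Letting $\eta\to0$ and $t_1\to0$, we obtain
\[
v-\psi\geq\ln(1+|x|^2)-C_0\qquad\text{on }\Omega.
\]
Choose $\rho\geq1$ with $\ln(1+\rho^2)\geq C_0+1$. Given $|y|\geq\rho$, evaluate the last inequality at $t=-\rho^2/|y|^2$ and $x=\sqrt{-t}\,y$. The result is $(u-\psi)(y)\geq|y|^2/\rho^2$.
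\end{proof}

\subsection{Inequality for holomorphic functions of $F$}

\begin{lemma}
\label{lemma:holo}
Let $p\in\mathbb{C}^m$ and $A>0$. Let $K$ and $q$ be holomorphic near $F(p)$, with $K'=1/q$ and $\re q'\geq0$ at $F(p)$. If $\re K(F)-Au$ has a local maximum at $p$, then at $p$
\begin{equation}
\label{ineq:holo}
\re\left[\left(A-\frac1q\right)(F-m)\right]\leq2A\re\frac{Fq'}{q},
\end{equation}
where $q$ and $q'$ are evaluated at $F(p)$.
\end{lemma}

\begin{proof}
Since $F_{\bar\beta}=z^\alpha u_{\alpha\bar\beta}$, we have
\[
g^{\alpha\bar\beta}F_\alpha F_{\bar\beta}=z^\alpha F_\alpha,\qquad
z^\alpha\partial_\alpha\bar F=u_{\alpha\bar\beta}z^\alpha\bar z^\beta=:S\geq0.
\]
Applying $z^\alpha\partial_\alpha$ to $\re K(F)-Au$ at the critical point $p$ gives
\[
\frac{z^\alpha F_\alpha}{q}+\frac{S}{\bar q}=2AF.
\]
Together with~\eqref{eq:L} and $K''=-q'/q^2$, this yields at $p$
\[
L[K(F)]=\frac{m-F}{q}-\frac{q'}{q^2}\,z^\alpha F_\alpha
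=\frac{m-F}{q}-\frac{2AFq'}{q}+\frac{q'S}{|q|^2}.
\]
The last term has nonnegative real part. As $L$ is a real operator and $Lu=\re(m-F)$, the inequality $L[\re K(F)-Au]\leq0$ at $p$ implies~\eqref{ineq:holo}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin by regularizing $\psi$. Average $\psi(Bx)$ over $B\in GL(m,\mathbb{C})$ against a smooth probability density supported near the identity. The average is $2$-homogeneous, pluri-subharmonic and smooth away from the origin. Since $\psi$ is continuous, the average can be taken as close to $\psi$ on the unit sphere as we wish. Replace $\psi$ by such an average. By Lemmas~\ref{lemma:upper} and~\ref{lemma:lower}, there are constants $0<c\leq\Lambda$ and $R_0\geq1$ such that $V=u-\psi-c|x|^2$ satisfies
\begin{equation}
\label{ineq:V}
c|x|^2\leq V\leq\Lambda|x|^2\qquad\text{for }|x|\geq R_0.
\end{equation}
In particular $|u|\leq C(1+|x|^2)$.

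Step 1: The barrier. Let $T=\sum_\alpha g^{\alpha\bar\alpha}$. We have $L|x|^2=T-|x|^2$, and $L\psi\geq-\psi$ because $\psi$ is pluri-subharmonic and $2$-homogeneous. So~\eqref{eq:L} gives
\[
LV\leq m-\Phi-V-cT.
\]
Applying the inequality $\ln\mu\leq\frac c2\mu+\ln\frac2c$ to the eigenvalues of $g^{-1}$, we get $-\Phi\leq\frac c2T+m\ln\frac2c$. Thus, for some $C_1>0$,
\begin{equation}
\label{ineq:LV}
LV\leq C_1-V-\frac c2T\qquad\text{for }|x|\geq R_0.
\end{equation}
The term $-\frac c2T$ will absorb all errors involving $g^{-1}$.

For $0<\varepsilon\leq\varepsilon_0:=c/(24\Lambda)$ define
\[
U_\varepsilon=V^{1-\varepsilon}|x|^{4\varepsilon},
\]
which is comparable to $|x|^{2+2\varepsilon}$ by~\eqref{ineq:V}. The function $\ell=\ln|x|^2$ satisfies
\[
L\ell\leq\frac{T}{|x|^2}-1,\qquad|\nabla\ell|^2\leq\frac{T}{|x|^2}.
\]
Since $\ln U_\varepsilon=(1-\varepsilon)\ln V+\varepsilon\cdot2\ell$, convexity of the squared norm gives
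\[
|\nabla\ln U_\varepsilon|^2\leq(1-\varepsilon)|\nabla\ln V|^2+4\varepsilon|\nabla\ell|^2.
\]
Using~\eqref{ineq:V} and~\eqref{ineq:LV}, we find
\begin{align*}
\frac{LU_\varepsilon}{U_\varepsilon}
&=(1-\varepsilon)\left(\frac{LV}{V}-|\nabla\ln V|^2\right)+2\varepsilon L\ell+|\nabla\ln U_\varepsilon|^2\\
&\leq(1-\varepsilon)\frac{LV}{V}-2\varepsilon+6\varepsilon\frac{T}{|x|^2}\\
&\leq-1-\varepsilon+\frac{C_1}{V}+\left(6\varepsilon-\frac{(1-\varepsilon)c}{2\Lambda}\right)\frac{T}{|x|^2}.
\end{align*}
The coefficient of $T$ is negative by the choice of $\varepsilon_0$. Hence there is $R\geq R_0$ such that, for both $\varepsilon=\varepsilon_0/2$ and $\varepsilon=\varepsilon_0$,
\begin{equation}
\label{ineq:barrier}
(L+1)U_\varepsilon<0\qquad\text{for }|x|\geq R.
\end{equation}

Step 2: Growth of the phase. We have no pointwise bound on $\Phi$ yet, so we first apply the barrier to finite differences. For $1<\lambda\leq2$, the function $u(\lambda x)-2m\ln\lambda$ also solves~\eqref{eq:cma}. Put
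\[
w_\lambda(x)=u(\lambda x)-2m\ln\lambda-u(x).
\]
Subtracting the two equations and using the concavity of $\ln\det$, we obtain
\[
\tfrac12x\cdot Dw_\lambda-w_\lambda\leq g^{\alpha\bar\beta}(w_\lambda)_{\alpha\bar\beta},
\qquad\text{that is,}\qquad(L+1)w_\lambda\geq0.
\]
Let $U=U_{\varepsilon_0/2}$. As $w_\lambda=O(|x|^2)$, the ratio $w_\lambda/U$ tends to $0$ at infinity. Suppose it had a positive maximum $M$ over $\{|x|\geq R\}$ at a point with $|x|>R$. Then $w_\lambda-MU$ would have a local maximum equal to zero there, forcing $(L+1)(w_\lambda-MU)\leq0$. This contradicts~\eqref{ineq:barrier}. On $\{|x|=R\}$ we have $w_\lambda\leq C(\lambda-1)$, with $C$ independent of $\lambda$. Therefore
\[
w_\lambda\leq C(\lambda-1)U\qquad\text{for }|x|\geq R.
\]
Dividing by $\lambda-1$ and letting $\lambda\to1$ gives $x\cdot Du-2m\leq CU$, and so
\begin{equation}
\label{ineq:phase}
\Phi\leq C|x|^{2+\varepsilon_0}\qquad\text{for }|x|\geq R.
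\end{equation}

Step 3: The maximum of the phase. Let $\eta>0$. By~\eqref{ineq:phase}, the function $\Phi-\eta U_{\varepsilon_0}$ tends to $-\infty$ at infinity. By~\eqref{eq:L} and~\eqref{ineq:barrier} we have $L(\Phi-\eta U_{\varepsilon_0})>0$ on $\{|x|\geq R\}$, so its maximum over this set is attained on $\{|x|=R\}$. Letting $\eta\to0$, we get
\[
\Phi\leq\max_{\partial B_R}\Phi\qquad\text{for }|x|\geq R.
\]
Thus $\Phi$ attains its supremum in $\overline{B_R}$, and Lemma~\ref{lemma:max} shows that $u$ is quadratic.

\section{Proof of Theorem~\ref{thm:angular}}

Let $w=u-\min u+1\geq1$, which is proper. Let $\Sigma=\{f\geq0\}$, a closed set containing the origin. By~\eqref{eq:angular} there is $N\geq1$ such that
\begin{equation}
\label{ineq:h}
|h|\leq N(w+f)\qquad\text{on }\Sigma.
\end{equation}
We apply Lemma~\ref{lemma:holo} twice, with functions $K(\zeta)$ on the half plane $\{\re\zeta\geq0\}$ that approximate $\zeta$.

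Step 1: A rough bound on $F$. For $\varepsilon>0$ take
\[
K(\zeta)=\frac{\zeta}{1+\varepsilon\zeta},\qquad q(\zeta)=(1+\varepsilon\zeta)^2,\qquad A=4(N+1).
\]
On the half plane we have
\[
\re q'>0,\qquad|q|\geq1,\qquad|\zeta q'/q|\leq2,\qquad|K|\leq\min\{|\zeta|,1/\varepsilon\}.
\]
Since $K$ is bounded, $H=\re K(F)-Aw$ attains its maximum over $\Sigma$ at some point $p$. Suppose $H(p)>0$. Then $Aw<|F|$ at $p$, and~\eqref{ineq:h} gives
\[
|F|\leq(N+1)f+Nw\leq\tfrac14Af+\tfrac14|F|.
\]
Hence $0<|F|\leq Af/2$ at $p$. In particular $p$ is an interior point of $\Sigma$, and~\eqref{ineq:holo} yields
\[
A(f-m)\leq|F|+m+4A\leq\tfrac12Af+m+4A.
\]
So $f(p)$, and with it $H(p)\leq|F(p)|$, is bounded independently of $\varepsilon$. In all cases $H\leq C$ on $\Sigma$. Letting $\varepsilon\to0$ gives $f\leq Aw+C$. Combined with~\eqref{ineq:h}, this provides $N_1\geq2$ such that
\begin{equation}
\label{ineq:F}
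|F|\leq N_1w\qquad\text{on }\Sigma.
\end{equation}

Step 2: The maximum of the phase. Fix $\delta=1/(20N_1)$. Using the principal branch of the power, we now take $A=1$ and
\[
q(\zeta)=1+(\varepsilon\zeta)^\delta,\qquad K(\zeta)=\zeta\int_0^1\frac{ds}{1+(s\varepsilon\zeta)^\delta}.
\]
The function $K$ is continuous on the closed half plane and tends to $\zeta$ locally uniformly as $\varepsilon\to0$. On the open half plane it is holomorphic, $K'=1/q$, and $\re q'=\delta\varepsilon^\delta\re\zeta^{\delta-1}>0$.

Any $\omega\neq0$ with $|\arg\omega|\leq\delta\pi/2$ satisfies $|1+\omega|\geq\max\{1,|\omega|\}$, and both $1/(1+\omega)$ and $\omega/(1+\omega)$ have argument in $[-\delta\pi/2,\delta\pi/2]$. Applying this to $\omega=(s\varepsilon\zeta)^\delta$, we see that
\[
|K(\zeta)|\leq\frac{\varepsilon^{-\delta}}{1-\delta}|\zeta|^{1-\delta},\qquad
\re K(\zeta)\leq\re\zeta+2\delta|\im\zeta|.
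\]
By the first of these inequalities and~\eqref{ineq:F}, the function $H=\re K(F)-w$ attains its maximum over $\Sigma$ at some point $p_\varepsilon$. By the second, at $p_\varepsilon$ we have
\[
-w(0)=H(0)\leq H(p_\varepsilon)\leq f+2\delta N_1w-w=f-\tfrac9{10}w.
\]

Suppose $w(p_\varepsilon)\geq3w(0)$. Then $f\geq w/2>0$ at $p_\varepsilon$. So $p_\varepsilon$ is an interior point of $\Sigma$, and $|h|\leq2N_1f$ there. Set
\[
b=1-\frac1{q(F)}=\frac{(\varepsilon F)^\delta}{1+(\varepsilon F)^\delta}.
\]
Then $\re b>0$ and $|\im b|\leq\tan(\delta\pi/2)\re b\leq2\delta\re b$. Since $Fq'/q=\delta b$, inequality~\eqref{ineq:holo} reads
\[
\re\left[b\,(F-m-2\delta)\right]\leq0.
\]
Dividing by $\re b$, we obtain
\[
f-m-2\delta\leq2\delta|h|\leq\tfrac15f.
\]
Hence $w\leq2f\leq4(m+1)$ at $p_\varepsilon$.

We have shown that $w(p_\varepsilon)\leq\max\{3w(0),4(m+1)\}$ for every $\varepsilon$. The points $p_\varepsilon$ therefore stay in a fixed compact set, and any limit point of $p_\varepsilon$ as $\varepsilon\to0$ maximizes $f-w$ over $\Sigma$. On the closed set $\{f\leq0\}$ we have $f-w\leq-w\to-\infty$, so $f-w$ has a maximum there as well. Since $\Phi$ differs from $f-w$ by a constant, it attains its supremum on $\mathbb{C}^m$. By Lemma~\ref{lemma:max}, $u$ is quadratic.

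\bigskip

\textbf{Remark 1.} Every strictly convex entire solution is proper, and hence quadratic by Theorem~\ref{thm:main}. Suppose that such a $u$ is not proper. By convexity there is a vector $e\neq0$ with $P=-e\cdot Du\geq0$ everywhere. Differentiating~\eqref{eq:cma} gives $LP=-P/2\leq0$. The function $W=u-u(0)-x\cdot Du(0)$ is proper and satisfies $x\cdot DW\geq W$, so $LW\leq m-W/2$. Thus the minimum of $P+\eta W$ lies in the compact set $\{W\leq2m\}$ for every $\eta>0$. Letting $\eta\to0$, we see that $P$ attains its infimum. By the strong maximum principle $P$ is constant, which contradicts strict convexity.

\medskip

\textbf{Remark 2.} If $|Jx\cdot Du|\leq C(1+u^+)$, in particular if $u$ is $S^1$-symmetric, then properness is automatic and Theorem~\ref{thm:angular} applies. Indeed, $g$ is uniformly positive on $B_1$. So by Jensen's formula, the mean of $u$ over the circle $\{e^{\sqrt{-1}\theta}z\}$ is at least $u(0)+c\ln|x|$ for $|x|\geq1$, with some $c>0$. The assumption bounds the oscillation of $\ln(1+u^+)$ on each such circle, and therefore $u\to+\infty$.

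\medskip

\textbf{Remark 3.} The proof of Lemma~\ref{lemma:lower} uses the equation only on $\{|x|\geq1\}$. In that generality the logarithmic threshold is sharp: no lower bound by a fixed multiple of $\ln|x|$ suffices. Given any $\tau_1>m$, let $\kappa=\tau_1^me^{-\tau_1}$, and let $\tau_0\in(0,m)$ be the other positive root of $\tau^me^{-\tau}=\kappa$. Let $\tau:\mathbb{R}\to(\tau_0,\tau_1)$ solve $\tau'=\tau-\kappa\tau^{1-m}e^\tau$, and define $\phi$ by
\[
e^{m\sigma-\phi}=\tau^me^{-\tau}-\kappa.
\]
Then $\phi'=\tau$, and equality holds in~\eqref{ineq:ode}. Hence $u=\phi(\ln|x|^2)$ is a pluri-subharmonic solution of~\eqref{eq:cma} on $\mathbb{C}^m\setminus\{0\}$ with $u/\ln|x|^2\to\tau_1$ at infinity. It has a logarithmic pole at the origin, so it says nothing about the open case of entire solutions.

\begin{thebibliography}{DLY}

\bibitem[CCY]{CCY} A. Chau, J. Chen, and Y. Yuan, \emph{Rigidity of entire self-shrinking solutions to curvature flows}, J. Reine Angew. Math. \textbf{664} (2012), 229--239.

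\bibitem[CL]{CL} J. Chu and Y. Liu, \emph{Quadratic growth rigidity for the complex Monge-Amp\`ere equation}, arXiv:2610.26016.

\bibitem[DX]{DX} Q. Ding and Y. L. Xin, \emph{The rigidity theorems for Lagrangian self shrinkers}, J. Reine Angew. Math., doi:10.1515/crelle-2012-0081; arXiv:1112.2453.

\bibitem[DLY]{DLY} G. Drugan, P. Lu, and Y. Yuan, \emph{Rigidity of complete entire self-shrinking solutions to K\"ahler-Ricci flow}, Int. Math. Res. Not., doi:10.1093/imrn/rnu051; arXiv:1305.7280.

\bibitem[HS]{HS} J. Hu and L. Sheng, \emph{Interior $C^2$ estimates and a Liouville theorem for the complex Monge-Amp\`ere equation under a quadratic lower bound}, arXiv:2610.28375.

\bibitem[PW]{PW} Y. Pan and W. Wang, \emph{A Bernstein theorem for the self-shrinking $J$-equation and some generalizations}, arXiv:2606.29546.

\bibitem[W1]{W1} W. Wang, \emph{Rigidity of entire self-shrinking solutions to K\"ahler-Ricci flow on complex plane}, arXiv:1602.00368.

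\bibitem[W2]{W2} W. Wang, \emph{Rigidity of entire self-shrinking solutions to K\"ahler-Ricci flow with strictly real convex potential}, arXiv:1602.00369.

\bibitem[W3]{W3} W. Wang, \emph{Rigidity of entire convex self-shrinking solutions to Hessian quotient flows}, arXiv:1610.09285.

\end{thebibliography}

\end{document}
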